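\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Reach of fibers of submetries]{A short proof that fibers of submetries have positive reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kapovitch and Lytchak that the
leaves of an equidistant decomposition of a Riemannian manifold have positive
reach. The proof bounds the reach explicitly, and this bound shortens the
description of the regular part of the space of leaves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subject of the paper}
A map $P:X\to Y$ between metric spaces is a \emph{submetry} if
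$P(B_s(p))=B_s(P(p))$ for all $p\in X$ and $s>0$. The notion is due to
Berestovskii, \cite{Ber}. It covers Riemannian submersions of complete
manifolds, quotient maps of isometric actions with closed orbits and, in
general, all decompositions of a space into closed, pairwise equidistant
subsets.

Kapovitch and Lytchak developed a structure theory for submetries defined on
Riemannian manifolds in \cite{KL}; see \cite{Ly-reg}, \cite{LW}, \cite{Suk} for
later work. Their theory rests on the fact that every fiber $L$ has
\emph{positive reach} in the sense of \cite{Fed}: each point in some
neighborhood of $L$ has exactly one nearest point on $L$, called its
\emph{foot point}. We show that this fact follows from the comparison of three
triangles and the compactness of a single unit sphere.

\subsection{Main results}
We work in the generality of \cite{KL}. Thus, a Riemannian manifold is only
required to have curvature locally bounded above and below in the sense of
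Alexandrov. It need not be smooth or complete.

\begin{thm}[{\cite[Theorem 1.1]{KL}}]\label{thm: main}
If $P:M\to Y$ is a submetry defined on a Riemannian manifold, then all fibers
of $P$ have positive reach.
\end{thm}

As in \cite{KL}, we prove this for local submetries as well,
Theorem \ref{thm: local}.

The proof in \cite[Sections 3, 4, 6]{KL} first shows that $Y$ is locally an
Alexandrov space, using \cite{LN}. It then takes Perelman's strictly concave
function on $Y$, \cite{Per}, \cite{Pet-semi}, checks that its pullback to $M$
is semiconcave with slope bounded away from zero off the fiber, and applies
Bangert's theorem on sublevel sets of semiconvex functions, \cite{Ban}. Our
proof uses none of these steps. It needs nothing from the theory of sets of
positive reach, and it treats $Y$ just as a metric space.

Following \cite{KL}, we call a geodesic from $x$ to $z\neq x$
\emph{$P$-minimal} if $d(x,z)=d(P(x),P(z))$. We prove the following estimate.

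\begin{prop}\label{prop: main}
For each point $x$ of a Riemannian manifold $M$ there is $r_0>0$ with the
following property. Let $P:M\to Y$ be a submetry, $0<r\leq r_0$ and
$0\leq\alpha<\frac\pi2$. Suppose that every $P$-minimal geodesic starting at
$x$ makes an angle at most $\alpha$ with one of length $r$. Then every point at
distance less than $\frac14 r\cos\alpha$ from $x$ has exactly one foot point on
the fiber through $x$.
\end{prop}

Since the unit sphere in $T_xM$ is compact, the hypothesis always holds for
$\alpha=\frac\pi3$ and some $r$. This gives Theorem \ref{thm: main}.

The idea is as follows. If a point at distance $t$ from a fiber has two foot
points at distance $2\ell$ from each other, then their midpoint is at distance
at least of order $\ell^2/t$ from the fiber. A suitable second fiber, at
distance $r$ from the first, forces this distance to be at most of order
$\ell^2/r$. By equidistance, the second fiber can be selected at the fixed
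point $x$, wherever the midpoint lies.

Near a regular point of $Y$, the numbers $r$ and $\alpha$ can be chosen
uniformly. This leads to a shorter proof of the second theorem of \cite{KL}.

\begin{thm}[{\cite[Theorem 1.2]{KL}}]\label{thm: regular}
Let $P:M\to Y$ be a submetry defined on a Riemannian manifold. The set
$Y_{reg}$ of points with Euclidean tangent cone is open, dense and convex in
$Y$. It carries a $\mathcal C^{1,1}$ atlas and a locally Lipschitz Riemannian
metric which locally induces the distance. Over $Y_{reg}$, the map $P$ is a
$\mathcal C^{1,1}$ Riemannian submersion.
\end{thm}

For this application we do use general facts about Alexandrov spaces, and we
work in distance coordinates as in \cite{BG}, \cite[Section 10]{KL}. What we
avoid is the study of differentials of submetries and of their limits,
\cite[Sections 5, 8]{KL}.

Several ingredients have precedents. A finite net of directions is also the
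starting point of Perelman's construction. Quadratic estimates for chords are a
classical way to express positive reach, \cite[Theorem 4.18]{Fed},
\cite{Ly-conv}. A midpoint is tested against a distant point in the proof of
\cite[Proposition 1.3]{KL-two}, where positive reach is the hypothesis. A
non-explicit form of Proposition \ref{prop: main} is derived in
\cite[Subsection 8.3]{KL} from Theorem \ref{thm: main} and results of
\cite{Ly-conv}. Finally, a version of Theorem \ref{thm: main} goes back to
Lytchak's thesis, \cite[Proposition 12.10]{Ly-thesis}; we know it only through
its quotation in \cite[Section 7]{MR}.

\subsection{A question}
The remaining theorems of \cite{KL} are not reproved here. One of them looks
close to our argument.

\begin{quest}
Can the strict convexity of small balls in $Y$, \cite[Theorem 1.3(2)]{KL}, be
obtained by a direct comparison of midpoints?
\end{quest}

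\subsection{Structure of the paper}
Section \ref{sec: prel} records the comparison inequalities and the lifting of
points. Section \ref{sec: reach} contains the proofs of
Proposition \ref{prop: main} and Theorem \ref{thm: main}, followed by two
examples. Theorem \ref{thm: regular} is deduced in Section \ref{sec: reg}.

\section{Preliminaries}\label{sec: prel}

\subsection{Notation}
We write $B_s(p)$ and $\bar B_s(p)$ for open and closed balls and $d_A$ for the
distance function to a set or point $A$. Geodesics are minimizing and have unit
speed. The letter $M$ denotes a Riemannian manifold as in the introduction; see
\cite{BN}, \cite{KL-two} for the non-smooth case.

\subsection{Comparison}\label{subsec: comp}
Every sufficiently small closed ball $U$ around a given point of $M$ has the
following properties. It is compact, any two of its points are joined by a
unique geodesic, and this geodesic lies in $U$. Triangles in $U$ satisfy the
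upper and lower comparison for some curvature bounds $\pm\kappa^2$. Finally,
for every point $q$ and every geodesic $\gamma$ in $U$,
\begin{equation}\label{eq: hess}
1\leq (d_q^2\circ\gamma)''\leq 4
\end{equation}
in the sense of distributions. Indeed, by the usual comparison of distance
functions, \cite{AKP}, this second derivative lies between
$2\kappa d_q\cot(\kappa d_q)$ and $2\kappa d_q\coth(\kappa d_q)$, and both
bounds are close to $2$ on a small ball.

We use \eqref{eq: hess} in two integrated forms. If $q,a,b\in U$, if $m$ is the
midpoint of $a$ and $b$, and $\ell=d(a,m)$, then
\begin{equation}\label{eq: mid}
\tfrac12\ell^2\;\leq\;\tfrac12\big(d^2(q,a)+d^2(q,b)\big)-d^2(q,m)\;\leq\;2\ell^2 .
\end{equation}
If geodesics $xq$ and $xz$ in $U$ have lengths $r$ and $s$ and make an angle at
most $\alpha\leq\pi$, then, by the first variation formula,
\begin{equation}\label{eq: hinge}
d^2(q,z)\leq r^2-2rs\cos\alpha+2s^2 .
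\end{equation}

\subsection{Local submetries and lifts of points}
A map $P:M\to Y$ is a \emph{local submetry} if each $x\in M$ admits $R>0$ such
that $P(B_s(p))=B_s(P(p))$ whenever $d(x,p)+s<R$, \cite[Definition 2.7]{KL}.

We call a ball $U=\bar B_\rho(x)$ \emph{standard} if it is as in
Subsection \ref{subsec: comp} and $P(B_s(p))=B_s(P(p))$ for all $p\in U$ and
$s\leq 3\rho$. All sufficiently small balls around $x$ are standard. For a
submetry, the second condition is automatic.

\begin{lem}\label{lem: lift}
Let $U=\bar B_\rho(x)$ be standard. Then $P$ is $1$-Lipschitz on $U$. If
$p\in U$ and $w\in Y$ satisfy $d(x,p)+d(P(p),w)<\rho$, then there is $q\in U$
with $P(q)=w$ and $d(p,q)=d(P(p),w)$.
\end{lem}

\begin{proof}
The first claim holds since $U$ has diameter less than $3\rho$. For every $s$
slightly larger than $d(P(p),w)$, the ball $B_s(p)$ lies in $U$ and meets
$P^{-1}(w)$. So we may take for $q$ a point of the compact set
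$U\cap P^{-1}(w)$ nearest to $p$.
\end{proof}

We call such a point $q$ a \emph{lift of $w$ at $p$}.

\section{Positive reach of fibers}\label{sec: reach}

\subsection{The estimate}
The following local statement contains Proposition \ref{prop: main}.

\begin{prop}\label{prop: local}
Let $P:M\to Y$ be a local submetry, let $U=\bar B_\rho(x)$ be standard, and let
$0<r\leq\frac\rho2$ and $0\leq\alpha<\frac\pi2$. Suppose that every $P$-minimal
geodesic in $U$ starting at $x$ makes an angle at most $\alpha$ with one of
length $r$. Then every point $p$ with $d(x,p)<\frac14r\cos\alpha$ has exactly
one foot point on the fiber $L$ through $x$.
\end{prop}

\begin{proof}
Set $y=P(x)$ and $t=d(y,P(p))\leq d(x,p)<\frac\rho8$. Points outside $U$ are
farther from $p$ than $x$ is. Hence, by Lemma \ref{lem: lift}, foot points of
$p$ on $L$ exist, lie in $U$ and have distance $t$ from $p$.

Suppose that $a\neq b$ are two foot points. Let $m$ be their midpoint and set
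$$\ell=d(a,m),\qquad s=d(y,P(m)).$$
The triangle inequality in $Y$ and the left inequality in \eqref{eq: mid} give
$(t-s)^2\leq d^2(p,m)\leq t^2-\frac12\ell^2$. Therefore,
\begin{equation}\label{eq: first}
\ell^2+2s^2\leq 4ts .
\end{equation}
In particular, $s>0$. Also, $s\leq d(x,m)\leq d(x,p)+t<\frac\rho4$.

Let $z$ be a lift of $P(m)$ at $x$. The geodesic $xz$ is $P$-minimal and has
length $s$. By assumption, it makes an angle at most $\alpha$ with a
$P$-minimal geodesic $xq$ of length $r$. Since
$$d(x,m)+d(P(m),P(q))\leq d(x,m)+s+r<\rho ,$$
there is a lift $q'$ of $P(q)$ at $m$. As $P$ is $1$-Lipschitz on $U$, we have
$$d(q',m)\leq d(q,z),\qquad d(q',a)\geq r,\qquad d(q',b)\geq r .$$
Now the right inequality in \eqref{eq: mid} and \eqref{eq: hinge} yield
\begin{equation}\label{eq: second}
r^2-2\ell^2\leq d^2(q',m)\leq d^2(q,z)\leq r^2-2rs\cos\alpha+2s^2 .
\end{equation}
Combining \eqref{eq: second} with \eqref{eq: first}, we get
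$$rs\cos\alpha\leq \ell^2+s^2\leq 4ts .$$
Thus $d(x,p)\geq t\geq\frac14r\cos\alpha$, a contradiction.
\end{proof}

\subsection{Conclusion}
We obtain the local version of Theorem \ref{thm: main}.

\begin{thm}\label{thm: local}
All fibers of a local submetry $P:M\to Y$ have positive reach.
\end{thm}

\begin{proof}
Let $x$ be a point of a fiber $L$ and let $U=\bar B_\rho(x)$ be standard. The
directions of the $P$-minimal geodesics in $U$ starting at $x$ form a subset,
possibly empty, of the unit sphere in $T_xM$. So finitely many of these
geodesics have directions which are $\frac\pi3$-dense in this subset. Choose
$0<r\leq\frac\rho2$ not exceeding any of their lengths. Their initial segments
of length $r$ are $P$-minimal, because $P$ is $1$-Lipschitz on $U$.

By Proposition \ref{prop: local}, every point of $B_{r/8}(x)$ has exactly one
foot point on $L$. The union of these balls over all $x\in L$ is the required
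neighborhood.
\end{proof}

\subsection{Examples}
The estimate is optimal up to the factor $\frac14$.

\begin{ex}
Let $P:\R^2\to\R\times[0,\infty)$ be given by $P(u,v)=(u,|v|)$ and let
$x=(0,1)$. A segment starting at $x$ is $P$-minimal until it reaches the
$u$-axis. Hence, for any $\alpha<\frac\pi2$, the hypothesis on angles holds
with $r\cos\alpha=1$. The origin is at distance $1$ from $x$ and has two foot
points on the fiber through $x$.
\end{ex}

Compactness of the total space is no substitute for compactness of the sphere
of directions.

\begin{ex}
The Hilbert cube $X=\prod_{i\geq1}[-2^{-i},2^{-i}]$ is a compact convex subset
of Hilbert space, so it satisfies \eqref{eq: hess}. The map
$(u_i)\mapsto(|u_i|)$ is a submetry of $X$ onto its image. Let $x=(2^{-i})$.
Replacing the $j$-th coordinate of $x$ by $0$, we get points which converge to
$x$ and have two foot points on the fiber through $x$.
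\end{ex}

\section{The regular part}\label{sec: reg}

\subsection{Background}
From now on, $P:M\to Y$ is a submetry and $Y$ is not a point. By the definition
of a submetry, $d_a\circ P=d_{P^{-1}(a)}$ for all $a\in Y$.

The space $Y$ is a locally compact length space of finite Hausdorff dimension.
It inherits the local lower curvature bounds of $M$, \cite[4.6]{BGP}: to check
the comparison for a quadruple, lift three of the points at a preimage of the
fourth. By \cite{LN}, each point of such a space has a compact convex
neighborhood which is an Alexandrov space. Let $k=\dim Y$. We use three known
facts, none of which concerns submetries.

\begin{enumerate}
\item[(A)] The set $Y_{reg}$ is dense, \cite{BGP}. It contains every geodesic
whose endpoints it contains, because spaces of directions are constant along
the interior of a geodesic, \cite{Pet-par}, and lower semicontinuous,
\cite{BGP}.

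\item[(B)] Let $y\in Y_{reg}$ and $\delta>0$. Arbitrarily close to $y$ there
are points $a_i,b_i\neq y$, $1\leq i\leq k$, with the following properties on
some open neighborhood $V$ of $y$. The comparison angles
$\tilde\angle\, a_iwb_i$ exceed $\pi-\delta$ for all $w\in V$, and
$F=(d_{a_1},\dots,d_{a_k})$ is a $2$-biLipschitz map of $V$ onto an open subset
of $\R^k$, \cite[Theorem 9.4]{BGP}.

\item[(C)] Let $A\subset M$ be closed and $O\subset M\setminus A$ be open.
Suppose that at each point of $O$ there starts at most one germ of a geodesic
along which $d_A$ decreases with unit speed. Then $d_A$ is $\mathcal C^{1,1}$
on $O$, \cite[Proposition 4.1]{KL-two}.
\end{enumerate}

Here $M$ carries its $\mathcal C^{1,1}$ atlas of distance coordinates, in which
the metric tensor is locally Lipschitz, \cite{BN}.

\subsection{Uniform reach}
The points in (B) provide a net of directions for all nearby fibers at once.

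\begin{lem}\label{lem: uniform}
Let $y=P(x)\in Y_{reg}$. There is $\epsilon>0$ such that, for all
$a\in B_\epsilon(y)$, every point of $B_\epsilon(x)$ has exactly one foot point
on $P^{-1}(a)$. Moreover, $d_a\circ P$ is $\mathcal C^{1,1}$ on
$B_\epsilon(x)\setminus P^{-1}(a)$.
\end{lem}

\begin{proof}
Let $\bar B_{2\rho}(x)$ be standard. Set $\delta=1/(4\sqrt k)$ and take
$a_i,b_i\in B_{\rho/2}(y)$ and $V$ as in (B). Choose $r>0$ such that
$B_r(y)\subset V$ and no $a_i$ or $b_i$ lies in $B_{2r}(y)$. Then
$r<\frac\rho4$. For any $x'\in B_r(x)$, the ball $\bar B_\rho(x')$ is standard,
and the shortest geodesics from $x'$ to the fibers over $a_i$ and $b_i$ are
$P$-minimal, with lengths between $r$ and $\rho$.

Let $\gamma$ be a $P$-minimal geodesic starting at $x'$ in a direction $h$. By
the first variation formula, \cite[Section 4.5]{BBI}, the right derivative of
$d_{a_i}\circ P\circ\gamma$ at $0$ equals $-\langle h,u_i\rangle$, where $u_i$
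is the direction of some shortest geodesic from $x'$ to $P^{-1}(a_i)$. Since
$P\circ\gamma$ is a geodesic and $F$ is $2$-biLipschitz,
$\sum_i\langle h,u_i\rangle^2\geq\frac14$. Thus
$|\langle h,u_i\rangle|\geq2\delta$ for some $i$.

Let $u_i'$ be the direction of a shortest geodesic from $x'$ to $P^{-1}(b_i)$.
The endpoints of the two shortest geodesics are at least $d(a_i,b_i)$ apart. By
angle comparison, $\angle(u_i,u_i')>\pi-\delta$, so $|u_i+u_i'|<\delta$. Hence
$\langle h,u_i\rangle\geq\delta$ or $\langle h,u_i'\rangle\geq\delta$.

Therefore, Proposition \ref{prop: local} applies at every $x'\in B_r(x)$ with
$\cos\alpha=\delta$. Set $\epsilon=r\delta/8$. Any $a\in B_\epsilon(y)$ has a
preimage $x'\in B_\epsilon(x)$, and $B_\epsilon(x)\subset B_{r\delta/4}(x')$.
This proves the first claim.

A short geodesic from $p\in B_\epsilon(x)$ along which $d_a\circ P$ decreases
with unit speed extends to a shortest path to $P^{-1}(a)$. So it is an initial
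segment of the unique geodesic from $p$ to its unique foot point. Now (C) gives
the second claim.
\end{proof}

\subsection{The Riemannian structure}
It remains to pass from distance functions to coordinates.

\begin{proof}[Proof of Theorem \ref{thm: regular}]
Density and convexity are stated in (A).

By a \emph{chart} we mean a $2$-biLipschitz map $F$ of an open set $V\subset Y$
onto an open subset of $\R^k$. We call it \emph{good at} $p\in P^{-1}(V)$ if
$G=F\circ P$ is $\mathcal C^{1,1}$ near $p$. In this case $D_pG$ is surjective,
since $G(B_s(p))\supset B_{s/2}(G(p))$ for small $s$. Hence $G$ has a
$\mathcal C^{1,1}$ local section through $p$. Applying
Lemma \ref{lem: uniform}, and then (B) with the $a_i$ close enough to $y$, we
see:
\begin{enumerate}
\item[$(*)$] For any two points of the fiber over a point $y\in Y_{reg}$, some
chart is good at both.
\end{enumerate}

Let $y=P(x)\in Y_{reg}$ and let $F$ be good at $x$. We may assume that $V=P(O)$
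for a ball $O$ around $x$ on which $G$ is $\mathcal C^{1,1}$. Wherever $F$ is
good, we have, for all $\lambda\in\R^k$,
\begin{equation}\label{eq: slope}
|(D_pG)^*\lambda|=\lim_{s\to0}\;\frac1s\,
\sup_{w\in B_s(P(p))}\big\langle\lambda,F(w)-F(P(p))\big\rangle ,
\end{equation}
because $P$ maps $B_s(p)$ onto $B_s(P(p))$. Thus, the positive definite matrix
$D_pG\,(D_pG)^*$ depends only on $P(p)$. Its inverse defines a Riemannian
metric $g$ on $F(V)$ for which $G|_O$ is a Riemannian submersion. Composing
with local sections shows that $g$ is locally Lipschitz.

The map $G|_O$ does not increase lengths. Its horizontal distribution is
locally Lipschitz, so short smooth curves have horizontal lifts of the same
length. Hence $G$ maps all small balls with centers near $x$ onto $g$-balls of
the same radius. Since $P$ is a submetry, $F$ does the same near $y$. Being
injective, $F$ is an isometry near $y$. In particular, $Y_{reg}$ is open, and
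after shrinking $O$ we have $V\subset Y_{reg}$.

If a second chart $F'$ is good at $p\in O$ and $\sigma$ is a
$\mathcal C^{1,1}$ local section of $F'\circ P$ through $p$, then
$F\circ F'^{-1}=G\circ\sigma$ is $\mathcal C^{1,1}$ near $F'(P(p))$. Given any
$\tilde p$ in the fiber through $p$, we can choose $F'$ good at both $p$ and
$\tilde p$, by $(*)$. Then $G=(F\circ F'^{-1})\circ(F'\circ P)$ is
$\mathcal C^{1,1}$ near $\tilde p$. So $F$ is good on all of $P^{-1}(V)$ and,
by \eqref{eq: slope}, $G$ is a Riemannian submersion there.

The same formula for the transition maps shows that the charts so obtained form
a $\mathcal C^{1,1}$ atlas of $Y_{reg}$. The metrics $g$ agree on overlaps,
since $P$ is a Riemannian submersion for each of them.
\end{proof}

\begin{thebibliography}{BGP92}

\bibitem[AKP24]{AKP}
S.~Alexander, V.~Kapovitch and A.~Petrunin, \emph{Alexandrov geometry:
foundations}, Grad. Stud. Math. 236, Amer. Math. Soc., 2024.

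\bibitem[Ban82]{Ban}
V.~Bangert, \emph{Sets with positive reach}, Arch. Math. (Basel) \textbf{38}
(1982), 54--57.

\bibitem[BBI01]{BBI}
D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Grad.
Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem[Ber87]{Ber}
V.~Berestovskii, \emph{``Submetries'' of three-dimensional forms of nonnegative
curvature}, Sibirsk. Mat. Zh. \textbf{28} (1987), no.~4, 44--56.

\bibitem[BG00]{BG}
V.~Berestovskii and L.~Guijarro, \emph{A metric characterization of Riemannian
submersions}, Ann. Global Anal. Geom. \textbf{18} (2000), 577--588.

\bibitem[BGP92]{BGP}
Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D.~Alexandrov spaces with
curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), no.~2,
1--58.

\bibitem[BN93]{BN}
V.~Berestovskii and I.~Nikolaev, \emph{Multidimensional generalized Riemannian
spaces}, Geometry IV, Encyclopaedia Math. Sci. 70, Springer, 1993, 165--243.

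\bibitem[Fed59]{Fed}
H.~Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93}
(1959), 418--491.

\bibitem[KL21]{KL-two}
V.~Kapovitch and A.~Lytchak, \emph{Remarks on manifolds with two-sided
curvature bounds}, Anal. Geom. Metr. Spaces \textbf{9} (2021), 53--64.
Numbering as in arXiv:2101.03050.

\bibitem[KL22]{KL}
V.~Kapovitch and A.~Lytchak, \emph{The structure of submetries}, Geom. Topol.
\textbf{26} (2022), 2649--2711. Numbering as in arXiv:2007.01325.

\bibitem[LN26]{LN}
N.~Lebedeva and A.~Nepechiy, \emph{Alexandrov regions}, arXiv:2609.36973.

\bibitem[LW24]{LW}
A.~Lytchak and B.~Wilking, \emph{Smoothness of submetries}, arXiv:2411.15324.

\bibitem[Lyt02]{Ly-thesis}
A.~Lytchak, \emph{Allgemeine Theorie der Submetrien und verwandte mathematische
Probleme}, Bonner Math. Schriften 347, 2002.

\bibitem[Lyt05]{Ly-conv}
A.~Lytchak, \emph{Almost convex subsets}, Geom. Dedicata \textbf{115} (2005),
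201--218.

\bibitem[Lyt24]{Ly-reg}
A.~Lytchak, \emph{Some regularity of submetries}, Ann. Global Anal. Geom.
\textbf{65} (2024), Paper No.~15.

\bibitem[MR20]{MR}
R.~Mendes and M.~Radeschi, \emph{Laplacian algebras, manifold submetries and
the inverse invariant theory problem}, Geom. Funct. Anal. \textbf{30} (2020),
536--573.

\bibitem[Per94]{Per}
G.~Perelman, \emph{Elements of Morse theory on Aleksandrov spaces},
St.~Petersburg Math. J. \textbf{5} (1994), 205--213.

\bibitem[Pet98]{Pet-par}
A.~Petrunin, \emph{Parallel transportation for Alexandrov space with curvature
bounded below}, Geom. Funct. Anal. \textbf{8} (1998), 123--148.

\bibitem[Pet07]{Pet-semi}
A.~Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surv.
Differ. Geom. XI, Int. Press, 2007, 137--201.

\bibitem[Suk26]{Suk}
D.~Sukhorebska, \emph{Submetry onto one-dimensional space}, arXiv:2604.20562.

\end{thebibliography}

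\end{document}
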